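\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\1{{\bf 1}}
\def\wt{{\rm wt}}
\def\End{{\rm End}}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent{\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf A short proof of the characterization of\\[2mm]
vertex operator algebras $V_{\Z\al}^{+}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Dong and Jiang which characterizes
$V_{\Z\al}^+$, for $(\al,\al)/2$ not a perfect square, by the dimensions of its
subspaces of small weights. The proof needs neither tensor categories nor the
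classification of modules for $M(1)^+$ or $V_{\Z\al}^+$, and it does not use
rationality.

2000MSC:17B69
\end{abstract}

\section{Introduction}

Central charge $1$ is the first value at which the classification of rational
vertex operator algebras leaves the range of the unitary discrete series of the
Virasoro algebra. The standard examples are the rank one lattice vertex operator
algebras $V_L$, their orbifolds $V_L^+$, and three exceptional orbifolds. A basic
part of the problem is to recognize each of them from a small amount of data. For
$V_L$ this was done in \cite{DM}, and for $V_L^+$ in \cite{DJ1}, \cite{DJ2},
\cite{DJ3}.

We are concerned with the main theorem of \cite{DJ2}. Let $V$ be a simple vertex
operator algebra of central charge $1$ such that
\begin{enumerate}
\item[(1)] $V=\bigoplus_{n\geq0}V_n$ with $V_0=\C\1$, $V_1=0$ and $\dim V_2=1$;
\item[(2)] either $\dim V_3\geq2$, or $\dim V_3=1$ and $\dim V_4\geq3$;
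\item[(3)] $V$ is a sum of highest weight modules for the Virasoro algebra;
\item[(4)] the weight of some nonzero primary vector is not a perfect square.
\end{enumerate}
Let $k$ be the least weight occurring in (4). Dong and Jiang prove that if $V$ is
rational, then $V\cong V_{\Z\al}^+$ with $(\al,\al)=2k$. They build a copy of
$M(1)^+$ and then a copy of $V_{\Z\al}^+$ inside $V$ by matching structure
constants inductively, and finish with the representation theory of
$V_{\Z\al}^+$.

The closest later work is that of Carpi, Gaudio and Giorgetti
\cite[Theorem 5.20]{CGG}, who treat the case of a primary vector of weight $4$
without assuming rationality. Their approach follows the one for conformal nets
in \cite{X1}, and goes through vertex tensor categories and the classification of
commutative algebras in their direct limit completions. Gannon and Rayhaun
\cite{GR} and S.~Xu \cite{X2} also obtain classification theorems at central
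charge $1$. These assume strong rationality, and hence $C_2$-cofiniteness. The
purpose of this paper is to give an elementary proof of the Dong--Jiang theorem
under the conditions (1)--(4) alone.

The proof has three steps. The first is to show that a primary vector of weight
$3$ forces one of weight $4$. As in \cite{DJ2}, the obstruction lies in weight
$9$ of the ${\mathcal W}_3$ algebra, but we do not compute the primary vector of
that weight. We detect it by a denominator divisible by $13$. The second step
concerns the subalgebra $A$ spanned by the primary vectors of square weights and
their descendants. Locality forces the zero modes of these primary vectors to
commute on the primary vectors of weight $k$. A common eigenvector then gives an
embedding of the whole of $A$ into the Heisenberg vertex operator algebra, and
$A=M(1)^+$ follows at once. In the last step we observe that two orthogonal
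primary vectors of nonsquare weights cannot commute. This bounds the graded
dimension of $V$ by that of $V_{\Z\al}^+$, and the isomorphism is obtained from a
subalgebra of $V_{\Z\al}^+\oplus V$.

Several ingredients come from earlier work. Separating the square weights from the
others is a common feature of \cite{X1}, \cite{CGG}, \cite{X2}. The comparison of
the action on $L(1,k)$ with a free field action, and the use of eigenvectors of
zero modes together with \cite[Proposition 11.9]{DL}, appear in
\cite[Section 4]{DJ2}. Lemmas \ref{cr}, \ref{sel} and \ref{fus} are known from
\cite{DJ1}, \cite{M} and \cite{A}, and we include short direct proofs. No result
of \cite{DJ2} is assumed. Condition (2) serves only to provide a primary vector of
weight $4$, and we do not know how to remove it (cf.\ \cite[Conjecture 3.4]{GR}).

Section 2 collects the facts that we quote and decomposes $V$ under the Virasoro
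algebra. The three steps are carried out in Sections 3, 4 and 5.

\section{Preliminaries}

We use the standard identities for vertex operator algebras \cite{FLM},
\cite{FHL}, and write $Y(a,z)=\sum_i a_{(i)}z^{-i-1}$ and
$o(a)=a_{(\wt a-1)}$. A homogeneous vector $v$ is {\em primary} if $L_nv=0$ for
$n>0$. The Virasoro module generated by $v$ is denoted by $\<v\>$. A {\em
nonsquare} is a positive integer which is not a perfect square.

Let $V(c,h)$ be the Verma module for the Virasoro algebra $Vir$, with highest
weight vector $v_h$ and irreducible quotient $L(c,h)$. For a sequence
$\mu=(\mu_1,\dots,\mu_r)$ of positive integers put
$L_{-\mu}=L_{-\mu_1}\cdots L_{-\mu_r}$ and
\begin{equation}\label{beta}
\beta(L_{-\mu};h,p,q)=\prod_{i=1}^r\,(h+p\mu_i-q+\mu_{i+1}+\cdots+\mu_r).
\end{equation}
This extends to a linear functional on $U(Vir_-)$, since it is a matrix
coefficient of the density module $L_{-i}f_n=(h+pi-q+n)f_{n+i}$. Let $G_n(c,h)$ be
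the Gram matrix of the contravariant form, normalized by $(v_h,v_h)=1$, on the
vectors $L_{-\mu}v_h$ with $\mu$ a partition of $n$. Its entries lie in
$\Z[\frac12,c,h]$.

\begin{prop}\label{vir}
(a) {\rm (Kac determinant, \cite[Lecture 8]{KR})} Write $c=13-6t-6t^{-1}$ and
$h_{r,s}=((rt-s)^2-(t-1)^2)/4t$, and let $\pi$ be the partition function. Then
$$\det G_n(c,h)=K_n\prod_{r,s\geq1,\ rs\leq n}(h-h_{r,s})^{\pi(n-rs)},$$
where $K_n$ is the product of the numbers $\prod_i(2i)^{m_i}m_i!$ over the
partitions $(1^{m_1}2^{m_2}\cdots)$ of $n$. In particular $V(1,h)$ is irreducible
if $h$ is a nonsquare.

(b) {\rm (\cite{BS}, \cite{FF}; see also \cite{Ke})} For an integer $d\geq0$ let
$$\chi_d=\sum_{\mu}\Big(\prod_i\,i(i-d-1)\Big)L_{-\mu},$$
where $\mu$ runs over the sequences with sum $d+1$, and $i$ over those of
$1,\dots,d$ which are not of the form $\mu_1+\cdots+\mu_j$. Then $\chi_dv_{d^2/4}$
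is a singular vector in $V(1,d^2/4)$, and
\begin{equation}\label{ff}
\beta(\chi_d;d^2/4,p,q)=\prod_{i=0}^{d}\big((\sqrt p+i-d/2)^2-q\big).
\end{equation}

(c) {\rm (cf.\ \cite{FZ}, \cite{M})} An intertwining operator among three
irreducible highest weight $L(1,0)$-modules is determined by its matrix
coefficient on the three highest weight vectors.
\end{prop}

Next let $M(1)$ be the Heisenberg vertex operator algebra, with
$[b(i),b(j)]=i\delta_{i+j,0}$ and $\omega=\frac12b(-1)^2\1$, and let $M(1)^\pm$ be
the eigenspaces of the involution $b\mapsto-b$. Let $(M(1,\la),Y_\la)$ be the Fock
module generated by a vector $e^\la$ with $b(0)e^\la=\la e^\la$. If $n=\la^2/2$ is
a nonsquare, then $M(1,\la)\cong L(1,n)$ over $Vir$, because $V(1,n)$ is
irreducible and has the same character. Set
$$J=b(-1)^4\1-2b(-3)b(-1)\1+\tfrac32b(-2)^2\1.$$
The following facts can be found in \cite{DG}, \cite{DN1}, \cite{DN2}.

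\begin{prop}\label{heis}
(a) $M(1)$ is simple, and $M(1)=\bigoplus_{j\geq0}\<s_j\>$, where $s_j$ is primary
and $\<s_j\>\cong L(1,j^2)$. One can take $s_0=\1$ and $s_2=J$. The subalgebra
$M(1)^+$ is generated by $\omega$ and $J$, and $M(1)^-$ is an irreducible
$M(1)^+$-module.

(b) Let $L=\Z\al$ with $(\al,\al)=2k$, $k\geq3$. Then $V_L^+$ is simple and is
generated by $M(1)^+$ and $E=e^\al+e^{-\al}$. As an $M(1)^+$-module,
$$V_L^+=M(1)^+\oplus\bigoplus_{m\geq1}M(1,m\sqrt{2k}),$$
and $E$ spans the lowest weight space of the summand with $m=1$.
\end{prop}

On $M(1)$ the operator $J_{(3)}$ is the zero mode of $:\!b(z)^4\!:$ minus
$\sum_{j>0}(5j^2+1)b(-j)b(j)$. It sends $J$ to
$24b(-1)^4\1+384b(-3)b(-1)\1-126b(-2)^2\1$. Rewriting this vector, and recording
the norm of $J$, we have
\begin{equation}\label{JJ}
J_{(3)}J=336L_{-2}^2\1-72L_{-4}\1-60J,\qquad J_{(7)}J=54\cdot\1.
\end{equation}

We will also need a standard spanning argument.

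\begin{lem}\label{span}
Let $U$ be a $\Z$-graded vertex algebra generated by a set $X$ of homogeneous
vectors of positive weights. Call a word $x^1_{(m_1)}\cdots x^r_{(m_r)}\1$ with
$x^j\in X$ and $r\geq0$ normal if all $m_j<0$. If $x_{(i)}y$ is a linear
combination of normal words for all $x,y\in X$ and $i\geq0$, then the normal words
span $U$. In particular $U_0=\C\1$.
\end{lem}
\pf The words span $U$. Define the degree of a word to be $\sum_j\wt\,x^j$. The
degree of a normal word is at most its weight, so for $i\geq0$ the vector
$x_{(i)}y$ is a combination of words of degree less than $\wt\,x+\wt\,y$. By the
commutator and iterate formulas, interchanging two adjacent modes therefore
changes a word by a combination of words of smaller degree. A word which is not
normal becomes zero when a mode with $m_j\geq0$ is moved to the right end. The
lemma follows by induction on the degree. \qed

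\medskip
For the rest of the paper $V$ is a simple vertex operator algebra of central
charge $1$ satisfying conditions (1)--(4) of the introduction. By \cite{L} and
\cite{FHL} it has a nondegenerate symmetric invariant bilinear form with
$(\1,\1)=1$. Thus $(L_nu,v)=(u,L_{-n}v)$, and for $a$ primary of weight $p$,
\begin{equation}\label{adj}
(a_{(i)}u,v)=(-1)^p(u,a_{(2p-2-i)}v).
\end{equation}
Let $P_n$ be the space of primary vectors of weight $n$. By (1), $P_1=P_2=0$.

\begin{lem}\label{cr}
The form is nondegenerate on each $P_n$, and $V$ is the orthogonal direct sum of
the modules $\<x\>\cong L(1,n)$, where $x$ runs over an orthonormal basis of $P_n$
and $n\geq0$.
\end{lem}
\pf Let $D_n=\sum_{i>0}L_{-i}V_{n-i}$. Then $P_n$ is the orthogonal complement of
$D_n$ in $V_n$, and $V_n=P_n+D_n$ by (3). So $P_n\cap D_n$ is orthogonal to $V_n$
and must vanish. Hence the form is nondegenerate on $P_n$, and a highest weight
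submodule of $V$ has no primary vectors above its lowest weight, so it is
irreducible. The decomposition follows. \qed

\medskip
For primary vectors $x,a,y$ of weights $h,p,q$ put $T(x,a,y)=(x,Y(a,1)y)$. By
(\ref{adj}) and skew-symmetry, $T$ is symmetric up to sign in its three arguments.
The relation
\begin{equation}\label{prim}
[L_n,Y(a,z)]=z^n\Big(z\frac{d}{dz}+(n+1)p\Big)Y(a,z)
\end{equation}
gives
\begin{equation}\label{ward}
(gx,Y(a,1)y)=\beta(g;h,p,q)\,T(x,a,y),\qquad g\in U(Vir_-).
\end{equation}
Let $A$ be the Virasoro submodule generated by all the $P_{j^2}$, $j\geq0$. For a
nonsquare $n$ let $M_n$ be the one generated by $P_n$. Then
$V=A\oplus\bigoplus_nM_n$ is an orthogonal decomposition.

\begin{lem}\label{sel}
Let $a\in P_{j^2}$, $y\in P_n$ and $x\in P_l$, where $n$ is a nonsquare and
$l\neq n$. Then $T(a,y,x)=0$. Consequently $A$ is a vertex operator subalgebra of
$V$, and each $M_n$ is an $A$-submodule.
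\end{lem}
\pf Lemma \ref{cr} gives $\chi_{2j}a=0$. By (\ref{ward}) and (\ref{ff}),
$$T(a,y,x)\prod_{i=-j}^{j}\big((\sqrt n+i)^2-l\big)=0.$$
The factor with $i=0$ is $n-l$, and the others are irrational. So $T(a,y,x)=0$.
By the symmetry of $T$ and Proposition \ref{vir}(c), the modes of $A$ preserve each
$M_n$. By invariance they preserve $(\bigoplus_nM_n)^\perp=A$. \qed

\section{The ${\mathcal W}_3$ algebra}

In this section we show that $V$ has a primary vector of weight $4$. Suppose, to
the contrary, that $P_4=0$. Since $\dim L(1,0)_3=1$ and $\dim L(1,0)_4=2$,
condition (2) gives $P_3\neq0$. Choose $W\in P_3$ with $(W,W)=1$ and put
$W_m=W_{(m+2)}$. By (\ref{adj}) the adjoint of $W_m$ is $-W_{-m}$. In particular
$T(\1,W,W)=-1$.

\begin{lem}\label{w3}
We have $W_mW\in L(1,0)$ for $m\geq-2$. For $x\in P_h$,
\begin{equation}\label{norm}
(W_{-3}x,W_{-3}x)=(W_3x,W_3x)+\Big(1+\frac{73h+32h^2}{3}\Big)(x,x).
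\end{equation}
\end{lem}
\pf Let $m$ be the largest integer with $W_mW\notin L(1,0)$, if there is one. As
$[L_n,W_m]=(2n-m)W_{m+n}$, the component of $W_mW$ in $L(1,0)^\perp$ is primary.
Skew-symmetry shows that its weight $3-m$ is even. This weight is positive and
$P_2=P_4=0$, so $m\leq-3$. This proves the first assertion.

The products $W_{(i)}W$, $i\geq0$, are now determined by (\ref{ward}), and they are
those of the ${\mathcal W}_3$ algebra \cite{Z}. With
$\Lambda=L_{-2}^2\1-\frac35L_{-4}\1$, the vectors $-W_{(i)}W$ for $i=5,4,\dots,0$
are
$$\1,\quad 0,\quad 6\omega,\quad 3L_{-1}\omega,\quad
\tfrac9{10}L_{-1}^2\omega+\tfrac{32}9\Lambda,\quad
\tfrac15L_{-1}^3\omega+\tfrac{16}9L_{-1}\Lambda.$$
Using $[W_3,W_{-3}]=\sum_i\binom5i\,o(W_{(i)}W)$ and
$o(L_{-1}a)=-(\wt\,a)\,o(a)$ we get
$$-[W_3,W_{-3}]=1+\tfrac{111}5L_0+\tfrac{32}3\,o(\Lambda).$$
Since $o(\Lambda)x=(h^2+h/5)x$, this gives (\ref{norm}). \qed

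\medskip
Let $u$ be the component of $W_{-3}W$ in $L(1,0)^\perp$. By Lemma \ref{w3} it is
primary of weight $6$. Put $N=(u,u)$.

\begin{lem}\label{six}
$N=3872/225=2^5\cdot11^2/15^2$.
\end{lem}
\pf By (\ref{norm}) the norm of $W_{-3}W$ is $171$. The space $L(1,0)_6$ is
spanned by $L_{-6}\1$, $L_{-4}L_{-2}\1$, $L_{-3}^2\1$ and $L_{-2}^3\1$. By
(\ref{ward}) their inner products with $-W_{-3}W$ are $15,33,54,105$. Their Gram
matrix is the matrix in the identity
$$\begin{pmatrix}35/2&5&18&24\\5&21/2&14&57/2\\18&14&44&30\\24&57/2&30&459/4
\end{pmatrix}\cdot\frac1{1350}\begin{pmatrix}-3864\\-4056\\2979\\2272\end{pmatrix}
=\begin{pmatrix}15\\33\\54\\105\end{pmatrix}.$$
So the component of $W_{-3}W$ in $L(1,0)$ has norm
$$\frac{-15\cdot3864-33\cdot4056+54\cdot2979+105\cdot2272}{1350}
=\frac{34603}{225},$$
and $N=171-34603/225$. \qed

\medskip
The next lemma concerns the Virasoro algebra only. It rests on the congruence
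$3\equiv25/4\pmod{13}$. Let $\Z_{(13)}$ be the ring of rational numbers with
denominator prime to $13$. Put $G=G_6(1,3)$, and let $B$ be the column vector with
entries $\beta(L_{-\mu};3,3,6)$, where $\mu$ runs over the partitions of $6$.

\begin{lem}\label{13}
$B^{t}G^{-1}B\notin\Z_{(13)}$.
\end{lem}
\pf In the Kac formula for $\det G_6(c,3)$, group the factors for $(r,s)$ and
$(s,r)$ together, so as to obtain polynomials in $\Z_{(13)}[c]$. The constant
$K_6$ is prime to $13$. At $c=1$ we have $3-h_{r,s}=(12-(r-s)^2)/4$. For
$rs\leq6$ this is a unit of $\Z_{(13)}$ unless $\{r,s\}=\{1,6\}$. That pair
occurs once and contributes
$$(3-h_{6,1})(3-h_{1,6})=\frac{169}{16}+\frac{385}{48}(c-1).$$
Hence modulo $13$ the determinant has a simple zero at $c=1$, and so $G$ has
corank exactly one modulo $13$.

Let $x$ be the coordinate vector of $\chi_5$ in the basis of the $L_{-\mu}$, $\mu$
a partition of $6$. It is integral, and its coordinate at $L_{-1}^6$ is $1$. Since
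$G\equiv G_6(1,25/4)$, Proposition \ref{vir}(b) shows that $x$ spans the kernel of
$G$ modulo $13$. The adjugate of the symmetric matrix $G$ therefore satisfies
${\rm adj}\,G\equiv\kappa\,xx^t$ with $\kappa\not\equiv0$. By (\ref{ff}),
$$x^tB=\beta(\chi_5;3,3,6)\equiv\beta(\chi_5;\tfrac{25}4,\tfrac{25}4,6)
=\prod_{i=0}^5(i^2-6)\not\equiv0\pmod{13}.$$
Thus $B^t({\rm adj}\,G)B$ is a unit of $\Z_{(13)}$, whereas $\det G$ is divisible
by $13$. \qed

\begin{theorem}\label{four}
$V$ contains a nonzero primary vector of weight $4$.
\end{theorem}
\pf We keep the assumption $P_4=0$ and compute the norm of $v=W_{-3}u$ in two
ways. By skew-symmetry the modes of $W$ send $L(1,0)$ into $\<W\>$. For $m\geq-2$,
Lemma \ref{w3} gives
$$W_mW_{-3}W=[W_m,W_{-3}]W+W_{-3}W_mW\in\<W\>,$$
and hence $W_mu\in\<W\>$. Since $(W,W_3u)=-N$, we have $W_3u=-NW$. So (\ref{norm})
yields $(v,v)=N^2+531N$.

Now write $v=\xi+v'$ with $\xi\in\<W\>$ and $v'\in\<W\>^\perp$. For $n>0$ we have
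$L_nv=(2n+3)W_{n-3}u\in\<W\>$, so $v'\in P_9$. Lemma \ref{sel} gives
$(v',v')=(v',v)=T(v',W,u)=0$. By (\ref{ward}),
$(L_{-\mu}W,\xi)=-N\beta(L_{-\mu};3,3,6)$ for each partition $\mu$ of $6$.
Therefore $(v,v)=(\xi,\xi)=N^2B^tG^{-1}B$.

Comparing the two values we find $B^tG^{-1}B=1+531/N$. This lies in $\Z_{(13)}$ by
Lemma \ref{six}, which contradicts Lemma \ref{13}. \qed

\begin{remark}
{\rm The prime $13$ is visible in the explicit primary vector of weight $9$ in
\cite[Section 3]{DJ2}, whose first coefficient is
$3312738=2\cdot3^4\cdot11^2\cdot13^2$.}
\end{remark}

\section{Identification of $M(1)^+$ in $V$}

We now prove that $A\cong M(1)^+$ and determine its action on $V$. Fix a nonsquare
$n$ with $P_n\neq0$, which exists by (4), and put $\la=\sqrt{2n}$. We identify the
Virasoro modules $M_n$ and $P_n\otimes M(1,\la)$, so that $F\in P_n$ corresponds
to $F\otimes e^\la$. Note that $Y_\la$ is injective, because $M(1)$ is simple.

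\begin{lem}\label{rho}
For each $j\geq0$ there is a linear map $\rho:P_{j^2}\to\End\,P_n$ such that
\begin{equation}\label{fact}
Y(ga,z)|_{M_n}=\rho(a)\otimes Y_\la(gs_j,z),\qquad a\in P_{j^2},\ g\in U(Vir).
\end{equation}
The operators $\rho(a)$, for all $j$ and all $a\in P_{j^2}$, commute with one
another.
\end{lem}
\pf Write $o(s_j)e^\la=\kappa_je^\la$. Since $Y_\la(s_j,z)\neq0$, Proposition
\ref{vir}(c) shows that $\kappa_j\neq0$. By Lemma \ref{sel}, $o(a)$ preserves
$P_n$. Put $\rho(a)=\kappa_j^{-1}o(a)|_{P_n}$. The two sides of (\ref{fact}) then
have the same matrix coefficients on highest weight vectors, so they agree by
Proposition \ref{vir}(c).

Let $a\in P_{i^2}$ and $a'\in P_{j^2}$. Locality on $V$ and on $M(1,\la)$ gives,
for large $r$,
$$[\rho(a),\rho(a')]\otimes(z-w)^r\,Y_\la(s_i,z)Y_\la(s_j,w)=0.$$
The second factor is not zero. Indeed, the coefficient of $e^\la$ in
$Y_\la(s_i,z)Y_\la(s_j,w)e^\la$ is $z^{-i^2}w^{-j^2}$ times a power series in
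$w/z$ with constant term $\kappa_i\kappa_j$. Hence $[\rho(a),\rho(a')]=0$. \qed

\begin{theorem}\label{A}
The vertex operator algebra $A$ is isomorphic to $M(1)^+$. With this
identification, $M_n\cong P_n\otimes M(1,\sqrt{2n})$ as $M(1)^+$-modules for every
nonsquare $n$, where $M(1)^+$ acts on the second factor only.
\end{theorem}
\pf Let $F\in P_n$ be a common eigenvector of the $\rho(a)$, say
$\rho(a)F=\varepsilon(a)F$. Define a Virasoro homomorphism $\phi:A\to M(1)$ by
$\phi(a)=\varepsilon(a)s_j$ for $a\in P_{j^2}$. Then $\phi(\1)=\1$ and
$\phi(\omega)=\omega$. By (\ref{fact}), $F\otimes M(1,\la)$ is an $A$-submodule on
which every $a\in A$ acts by $Y_\la(\phi(a),z)$. The iterate formula gives
$$Y_\la(\phi(a_{(i)}a'),z)=Y_\la(\phi(a)_{(i)}\phi(a'),z),\qquad a,a'\in A,$$
so $\phi$ is a homomorphism of vertex operator algebras. If $\phi(a)=0$, then
$Y(a,z)F=0$. In a simple vertex operator algebra this implies $a=0$
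\cite[Proposition 11.9]{DL}. So $\phi$ is injective.

By Theorem \ref{four}, $\phi(A)$ contains $J$, and therefore it contains $M(1)^+$.
The $M(1)^+$-module $\phi(A)\cap M(1)^-$ does not contain $b(-1)\1$, since $V_1=0$.
It is thus zero by the irreducibility of $M(1)^-$. Hence $\phi(A)=M(1)^+$, and we
identify $A$ with $M(1)^+$ by $\phi$.

Now let $n$ be any nonsquare with $P_n\neq0$, and let $\rho=\rho(J)$ be the
operator given by Lemma \ref{rho} for this $n$. By the iterate formula,
$J_{(i)}J$ acts on $M_n$ by $\rho^2\otimes Y_\la(J_{(i)}J,z)$. In view of
(\ref{JJ}), the case $i=7$ gives $\rho^2=1$. The case $i=3$ then gives
$-60\rho\otimes Y_\la(J,z)=-60\otimes Y_\la(J,z)$, so $\rho=1$. Thus the
generators $\omega$ and $J$ act on the second factor only, and in the standard
way. \qed

\section{Characterization of $V_{\Z\al}^+$}

In this section we bound the spaces $P_n$ and prove the main theorem. We begin
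with the one case of Abe's fusion rules \cite{A} that we need.

\begin{lem}\label{fus}
Let $l,m,n$ be nonsquares, and let $F''\in P_l$, $F'\in P_m$, $F\in P_n$. If
$C=T(F'',F',F)$ is nonzero, then $l=(\sqrt m\pm\sqrt n)^2$.
\end{lem}
\pf Let $H=b(-2)^2\1\in M(1)^+$, so that
$H_{(3+s)}=\sum_{i+j=s}(i+1)(j+1):\!b(i)b(j)\!:$. This operator sends $e^\la$ to
$\la^2e^\la$, $0$ and $-2\la b(-2)e^\la$ for $s=0,-1,-2$ respectively. We also
have $(L_{-1}^2-2\la^2L_{-2})e^\la=(1-2\la^2)\la b(-2)e^\la$. So by Theorem
\ref{A},
\begin{equation}\label{H}
H_{(3)}F=2nF,\qquad H_{(2)}F=0,\qquad
H_{(1)}F=\frac{2}{4n-1}(L_{-1}^2-4nL_{-2})F,
\end{equation}
and likewise for $F'$ and $F''$. The commutator formula gives
$$[H_{(3)}-2H_{(2)}+H_{(1)},Y(F',1)]=Y(H_{(2)}F'+H_{(3)}F',1)=2mY(F',1).$$
Apply this to $F$ and pair with $F''$. The operators $H_{(2)}$ and $H_{(1)}$ raise
weights and preserve $A$ and each $M_r$, so their images are orthogonal to $F''$.
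With $e=l-m-n$ we obtain
$$(F'',Y(F',1)H_{(1)}F)=2eC.$$
On the other hand $(F'',Y(F',z)F)=Cz^e$, so (\ref{prim}) gives
$$(F'',Y(F',1)L_{-1}^2F)=e(e-1)C,\qquad(F'',Y(F',1)L_{-2}F)=(m-e)C.$$
By (\ref{H}) we get $(4n-1)e=e(e-1)-4n(m-e)$, that is, $e^2=4mn$. \qed

\medskip
Let $F\in P_m$ and $F'\in P_n$, with $m,n$ nonsquares. For $i\geq0$ the weight of
$F_{(i)}F'$ is less than $m+n$, so Lemma \ref{fus} and Proposition \ref{vir}(c)
give
\begin{equation}\label{ope}
F_{(i)}F'\in A\oplus M_l,\qquad l=(\sqrt m-\sqrt n)^2,\quad i\geq0.
\end{equation}
Here $M_l$ is understood to be $0$ unless $l$ is a nonsquare. The component in $A$
is determined by
\begin{equation}\label{Acomp}
(a,F_{(i)}F')=(-1)^m(F_{(2m-2-i)}a,F'),\qquad a\in A.
\end{equation}
By Theorem \ref{A} and skew-symmetry, $F_{(j)}a\in\<F\>$ for all $j$. In
particular the component in $A$ vanishes if $(F,F')=0$.

\begin{lem}\label{bound}
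Let $k$ be the least nonsquare with $P_k\neq0$. If $n$ is a nonsquare with
$P_n\neq0$, then $\dim P_n=1$ and $n=r^2k$ for some positive integer $r$.
\end{lem}
\pf Let $F\in P_m$ and $0\neq F'\in P_n$, where $m,n$ are nonsquares, $(F,F)=1$
and $(F,F')=0$. We claim that $M_l\neq0$ for $l=(\sqrt m-\sqrt n)^2$. Otherwise
$F_{(i)}F'=0$ for all $i\geq0$, by (\ref{ope}) and (\ref{Acomp}). The vectors $x$
with $x_{(i)}F'=0$ for all $i\geq0$ form a vertex subalgebra, which then contains
$F_{(2m-3)}F\in V_2=\C\omega$. This vector is nonzero, since its inner product with
$\omega$ is $(-1)^mm$ by (\ref{ward}). So $\omega_{(1)}F'=0$, which is absurd.
This proves the claim.

If $\dim P_n\geq2$, we can apply the claim with $m=n$. Then $l=0$, a
contradiction. If $n>k$, we apply it with $m=k$. Then $l=(\sqrt n-\sqrt k)^2$ is a
nonsquare less than $n$ with $P_l\neq0$. By induction $\sqrt n-\sqrt k$, and hence
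$\sqrt n$, is an integer multiple of $\sqrt k$. \qed

\medskip
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $V$ be a simple vertex operator algebra of central charge $1$ satisfying
conditions (1)--(4) of the introduction, and let $k$ be the least nonsquare which
is the weight of a nonzero primary vector. Then $V\cong V_L^+$, where $L=\Z\al$
and $(\al,\al)=2k$.
\end{theorem}
\pf Note that $k\geq3$. By Theorem \ref{A}, Lemma \ref{bound} and Proposition
\ref{heis}(b),
\begin{equation}\label{dim}
\dim V_n\leq\dim(V_L^+)_n\qquad\mbox{for all }n.
\end{equation}
Give $V_L^+$ its invariant form with $(\1,\1)=1$. The two forms agree on $M(1)^+$,
by the uniqueness of normalized invariant forms \cite{L}. As $E$ spans the primary
vectors of weight $k$ in $V_L^+$, we have $(E,E)\neq0$, and we choose $F\in P_k$
with $(F,F)=(E,E)$. By Theorem \ref{A} there is an isometric isomorphism of
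$M(1)^+$-modules
$$\sigma:M(1)^+\oplus\<E\>\to M(1)^+\oplus\<F\>$$
which is the identity on $M(1)^+$ and sends $E$ to $F$. For $a\in M(1)^+$ and all
$j$ we have $\sigma(a_{(j)}E)=a_{(j)}F$, and by skew-symmetry
$\sigma(E_{(j)}a)=F_{(j)}a$. For $i\geq0$ both $E_{(i)}E$ and $F_{(i)}F$ lie in
$M(1)^+$, by Proposition \ref{heis}(b) and (\ref{ope}) respectively. By
(\ref{Acomp}) and its analogue in $V_L^+$, they have the same inner product with
every $a\in M(1)^+$. Hence $E_{(i)}E=F_{(i)}F$ for $i\geq0$.

Consider the direct product vertex algebra $V_L^+\oplus V$. Let $X$ consist of
$E\oplus F$ and the vectors $a\oplus a$ with $a\in M(1)^+$ homogeneous of positive
weight, and let $U$ be the subalgebra generated by $X$. We have just shown that
$x_{(i)}y$ lies in the graph of $\sigma$ for $x,y\in X$ and $i\geq0$. This graph is
spanned by the vacuum, the vectors $(a\oplus a)_{(-1)}\1$, and the vectors
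$$L_{-\mu_1}\cdots L_{-\mu_r}(E\oplus F)_{(-j)}\1,\qquad\mu_i\geq2,\ j\geq1,$$
all of which are normal words in $X$. So Lemma \ref{span} gives
$U_0=\C(\1\oplus\1)$.

The projection $U\to V_L^+$ is surjective by Proposition \ref{heis}(b). Therefore
$\{x\in V_L^+\mid x\oplus0\in U\}$ is an ideal of $V_L^+$. It does not contain
$\1$, so it is zero because $V_L^+$ is simple. This means that the projection
$U\to V$ is injective. Thus
$$\dim(V_L^+)_n\leq\dim U_n\leq\dim V_n$$
for all $n$, and (\ref{dim}) forces equality. Both projections are then
isomorphisms, and they preserve the conformal vectors. Hence
$V\cong U\cong V_L^+$. \qed

\end{document}
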